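\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[tbtags]{amsmath}
\usepackage{amsfonts,amssymb}

\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\R{{\mathbb R}}
\def\E{{\mathbf E}}
\def\1{{\mathbf 1}}
\def\eps{\varepsilon}
\newcommand{\stat}[2]{\par\vspace{2mm}\noindent{\bf #1.} {\it #2}\par\vspace{2mm}}
\newcommand{\head}[1]{\par\vspace{2mm}\noindent{\bf #1.}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Tensor products of automorphisms\\ with simple Lebesgue spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n\ge 2$ there are infinite automorphisms $T_1,\dots,T_n$ whose product is ergodic and has simple Lebesgue spectrum, while any $n-1$ of them have a rigid product with simple singular spectrum. This answers a question of Ryzhikov. Lebesgue spectrum of any finite multiplicity is also realized by an ergodic product. On probability spaces we obtain $n$ rigid weakly mixing automorphisms whose product has a Lebesgue component of multiplicity one.

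Key words: {\it tensor products, simple Lebesgue spectrum, Banach problem, cutting and stacking, rigidity.}
\end{abstract}

\section{Introduction}

A unitary operator $U$ has simple Lebesgue spectrum if the vectors $U^jg$, $j\in\Z$, form an orthonormal basis for some $g$. It is rigid if $U^{N_k}\to I$ along a sequence $N_k\to\infty$. An infinite automorphism is an invertible measure-preserving transformation of a standard non-atomic space of infinite sigma-finite measure. We use one letter for an automorphism $T$ and for the operator $g\mapsto g\circ T^{-1}$, so Cartesian products act as tensor products.

\stat{Theorem 1}{For every $n\ge2$ there are infinite automorphisms $T_1,\dots,T_n$ such that $T_1\times\dots\times T_n$ is ergodic and has simple Lebesgue spectrum. The product of any proper nonempty subfamily is ergodic, rigid, and has simple singular spectrum.}

Ryzhikov \cite{R} found Sidon automorphisms of rank one whose tensor powers pass from singular to absolutely continuous spectrum at a prescribed exponent. He asked (\cite{R}, Question 2) whether a tensor product of infinite automorphisms can have simple Lebesgue spectrum, or at least absolutely continuous spectrum of finite multiplicity. Theorem 1 answers the stronger question. In particular, there are measure-preserving maps $S,T$ of the line and a function $g$ such that the functions $g(S^jx,T^jy)$, $j\in\Z$, form an orthonormal basis of $L_2(\R^2)$.

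\stat{Theorem 2}{For all $n\ge2$ and $m\ge1$ there is an ergodic product of $n$ infinite automorphisms with homogeneous Lebesgue spectrum of multiplicity $m$.}

The existence of an automorphism of the line with simple Lebesgue spectrum is Banach's problem in the form recorded by Ulam \cite{U}. Mathew and Nadkarni \cite{MN} obtained a Lebesgue component of multiplicity two on a probability space. El Abdalaoui and Nadkarni \cite{AN} obtained a component of multiplicity one for a nonsingular map, and a conservative example with simple Lebesgue spectrum is announced in the preprint \cite{A}. The probability-preserving form of Banach's problem was solved by OpenAI \cite{O1}, with a diffeomorphism of $\T^3$. These results concern a single transformation and do not split it into factors. Simple spectrum of symmetric squares of infinite mixing automorphisms is studied in \cite{VR}.

On a probability space the spectrum of each factor is part of the spectrum of the product, so Theorem 1 takes the following form. Write $L_2^0$ for the functions of zero mean.

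\stat{Theorem 3}{For every $n\ge2$ there are weakly mixing automorphisms $T_1,\dots,T_n$ of a probability space such that their product has simple Lebesgue spectrum on $L_2^0\otimes\dots\otimes L_2^0$ and singular spectrum on the orthogonal complement. Any $n-1$ of them have a rigid product.}

Let us describe the method. Each $T_l$ will have simple spectrum, with spectral measure $\sigma_l$. We need the sum of independent points with laws $\sigma_l$ to have a law equivalent to Lebesgue measure, and to determine the summands. For arbitrary measures this is classical: share out the digit positions among the summands, and let each summand have zeros in the positions of the others. An automorphism can imitate a block of zeros only approximately, by stacking columns along an arithmetic progression as in the Hajian--Kakutani example \cite{HK}. The leftover digits then create multiplicity. We make each summand, when its turn comes, record its leftover digits in the colour of its next digit, for a random colouring. Lemma 1 shows that this rule can be carried out by cutting and stacking.

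Random spacers go back to Ornstein \cite{Or}. As far as I recall, the device of sampling a function on a torus of large dimension and steering its Fourier modes, used in Lemma 1, also occurs in the work \cite{O2} on Littlewood polynomials. The proofs below do not rely on any of the results mentioned above.

\section{Sets of integers with prescribed spectral density}

Let $\T=\R/\Z$ and $e(x)=e^{2\pi ix}$. The norm of a measure is its total variation, and densities are identified with measures. For a finite set $\Lambda\subset\Z$ put
$$K_\Lambda(x)=\frac1{|\Lambda|}\Big|\sum_{u\in\Lambda}e(ux)\Big|^2 .$$
Thus $F_L=K_{\{0,\dots,L-1\}}$ is the Fej\'er kernel.

For odd $N$, the {\it $N$-cell} $z\in\Z_N$ is the arc of length $1/N$ centred at $z/N$. If $A,B$ are odd, the $NAB$-cells inside it are
$$(z,a,b):=ABz+Ba+b,\qquad |a|<A/2,\quad |b|<B/2 .$$
We also regard the {\it digits} $a,b$ as elements of $\Z_A,\Z_B$. The digit $a$ of a point $x$ is the $A$-cell of $Nx$, and $-(z,a,b)=(-z,-a,-b)$.

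\head{Random densities} Let $\Xi$ be a probability space with a measure-preserving involution $\xi\mapsto\bar\xi$ that fixes a point $\xi_0$. Let $\varphi:\Z_N\times\Xi\to[0,\infty)$ be bounded and measurable, with
$$\varphi(-z,\bar\xi)=\varphi(z,\xi),\qquad \int\varphi(z,\xi)\,d\xi=1 .$$
For odd $A$ choose $\xi_1,\dots,\xi_{(A-1)/2}\in\Xi$ independently and put $\xi_{-a}=\bar\xi_a$. Define an even function
$$w(x)=\varphi(z,\xi_a),$$
where $z$ is the $N$-cell of $x$ and $a$ is the $A$-cell of $Nx$.

\stat{Lemma 1}{Fix $\eta>0$, an integer $m\ge1$, and a sufficiently large integer $h$. With probability tending to $1$ as $A\to\infty$, the function $w$ has the following property. For every large $q$ divisible by $m$ there is a random set $\Lambda\subset[0,(1+\eta)hq)$ of $q$ integers, at mutual distances at least $h$, with $q/m$ elements in each class modulo $m$, such that
$$\|\E K_\Lambda-w\|_1<\eta .$$}

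Proof. Let $\gamma>0$ be small. The constants in $O(\cdot)$ depend only on $\sup\varphi$.

{\it Step 1: a family of quasiperiodic sets.} For $y'\in\T^d$ let $s(y')$ be the number of coordinates of $y'$ in $[0,1/2)$. Put
$$\beta_{v'}(x)=\Big|\int_{\T^d}e(-x\,s(y')-v'\cdot y')\,dy'\Big|^2,\qquad v'\in\Z^d .$$
For each $x$ this is a probability distribution on $\Z^d$. It is the $d$-th power of a distribution on $\Z$ which charges $1$ when $x\ne0$. Call $v'$ {\it good} if one of its coordinates is $\pm1$. Fix $d$ so large that $\sum_{v'\ {\rm good}}\int\beta_{v'}>1-\gamma$, and let $h>(d+1+m)/\gamma$.

Let $d\omega$ be the uniform probability on the set of $\omega=(\alpha,\omega')\in\T\times\T^d$ with $(1+\gamma)h\le1/\alpha\le(1+2\gamma)h$. For $y=(y_0,y')\in\T\times\T^d$ put
$$\Lambda_{y,\omega}=\{u+s(y'+u\omega'):\ u\in\Z,\ \ y_0+u\alpha\in[0,\alpha)\bmod 1\}.$$
Its gaps are at least $1/\alpha-1-d\ge h$. It is the set of times $u$ at which $y+u\omega$ visits
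$$V_\omega=\{y+s(y')\omega:\ y_0\in[0,\alpha)\}.$$
The map $y\mapsto y+s(y')\omega$ is a piecewise translation, injective on this strip. So $V_\omega$ has measure $\alpha$, and for $v=(j,v')\in\Z\times\Z^d$
$$c_v(\omega):=\frac{|\widehat{\1}_{V_\omega}(v)|^2}{\alpha}=c'_j(\alpha)\,\beta_{v'}(v\cdot\omega),
\qquad c'_j(\alpha):=\frac{|\widehat{\1}_{[0,\alpha)}(j)|^2}{\alpha}.$$
By Parseval's identity $\sum_vc_v(\omega)=\sum_jc'_j(\alpha)=1$.

If $v'\neq0$, then $v\cdot\omega$ is uniform on $\T$ and independent of $\alpha$. Hence the image of $c_v\,d\omega$ under $\omega\mapsto v\cdot\omega$ has density $g_v=\bar c_j\beta_{v'}$, where $\bar c_j$ is the mean of $c'_j$. Choose a finite set $\Gamma$ of vectors with good $v'$, containing no pair $v,-v$, such that
$$g=\sum_{v\in\Gamma\cup-\Gamma}g_v\quad\hbox{satisfies}\quad g\le1,\qquad\int g>1-\gamma .$$
The vectors of $\Gamma$ are primitive, so no two of them are proportional.

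{\it Step 2: steering the frequencies.} Put
$$D(\omega)=\prod_{v\in\Gamma}w(v\cdot\omega).$$
For $v=(j,v')\in\Gamma$, the image of $c_vD\,d\omega$ under $\omega\mapsto v\cdot\omega$ has density $w\beta_{v'}Y$, where
$$Y(x)=\E\Big[c'_j(\alpha)\prod_{v_1\in\Gamma\setminus\{v\}}w(v_1\cdot\omega)\ \Big|\ v\cdot\omega=x\Big].$$
To compute $\int Y^2$, take two copies $\omega,\tilde\omega$ which are conditionally independent given $v\cdot\omega=v\cdot\tilde\omega$. Their law is absolutely continuous with respect to Haar measure on the connected torus $\{v\cdot\omega=v\cdot\tilde\omega\}$, and $\alpha,\tilde\alpha$ are independent. On this torus the characters $v_1\cdot\omega$ and $v_2\cdot\tilde\omega$, $v_1,v_2\in\Gamma\setminus\{v\}$, are nontrivial and pairwise distinct up to sign.

Therefore, for almost every $(\omega,\tilde\omega)$ and all large $A$, the digits $a$ of these points are nonzero and distinct up to sign. The values of $w$ at these points are then independent random variables of mean $1$. By bounded convergence, the expectations of $\int Y$ and $\int Y^2$ over the choice of $(\xi_a)$ tend to $\bar c_j$ and $\bar c_j^{\,2}$. So $\|Y-\bar c_j\|_2\to0$ in probability.

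Thus the image of $c_vD\,d\omega$ is $g_vw+o(1)$ in $L_1$, in probability. The same holds for $-v$ by symmetry. Also $\int w\to1$ by the law of large numbers, and the argument above with weight $1$ in place of $c_v$ gives $\int D\,d\omega\to1$.

Let $\nu$ be the normalization of $D\,d\omega$. Let $\lambda$ be the sum over all $v$ of the images of $c_v\nu$. This is an even probability measure. The terms $v\in\Gamma\cup-\Gamma$ contribute $gw+o(1)$, and $\|gw-w\|_1=O(\gamma)$. So, with probability tending to $1$,
$$\|\lambda-w\|=O(\gamma).$$

{\it Step 3: truncation.} Fix such a $w$. Take $\omega$ with law $\nu$ and an independent uniform $y$. Put $L=\lceil(1+3\gamma)hq\rceil$ and $\Lambda_0=\Lambda_{y,\omega}\cap[0,L)$. Parseval's identity in $y$ gives
$$\E\,\frac1{\alpha L}\Big|\sum_{u\in\Lambda_0}e(ux)\Big|^2=\int\sum_vc_v(\omega)F_L(x+v\cdot\omega)\,d\nu=\lambda*F_L(x).$$
For large $q$ this is within $O(\gamma)$ of $w$ in $L_1$.

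Almost every rotation by $\omega$ is totally ergodic. So, with probability tending to $1$ as $q\to\infty$, each class modulo $m$ contains between $q/m$ and $(1+3\gamma)q/m$ elements of $\Lambda_0$. In that case obtain $\Lambda$ by deleting the surplus. Otherwise let $\Lambda$ be the $q$-term progression starting at $0$ with a difference in $[h,h+m)$ congruent to $1$ modulo $m$. Then $\E|\Lambda\,\triangle\,\Lambda_0|=O(\gamma)q$ and $\alpha L=(1+O(\gamma))q$. By Parseval's identity and the Cauchy--Schwarz inequality, $\|\E K_\Lambda-w\|_1=O(\sqrt\gamma)$. The lemma is proved.

\section{Construction of the automorphisms}

Put $\eps_k=4^{-k}$. The automorphisms $T_1,\dots,T_n$ are built simultaneously. At stage $k$ the factor with number $l(k)\equiv k \pmod n$ is {\it active} and the others are {\it passive}.

\head{Towers and symbols} After each stage, $T=T_l$ is defined on finitely many disjoint towers
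$$E_i,\ TE_i,\ \dots,\ T^{h_i-1}E_i,\qquad i=1,\dots,M,$$
whose levels are intervals of a common length $\theta$. At stage $0$ there is a single level $[0,1)$. Let $f$ be its indicator.

A linear combination of indicators of levels can be written as $g=\sum_i\Phi_i(T)\1_{E_i}$. We call the vector of trigonometric polynomials $\Phi=(\Phi_i)$ its {\it symbol}. Let $R$ be the symbol of $f$, and put
$$\rho_i=\theta|R_i|^2,\qquad \rho=\sum_i\rho_i .$$
These functions are even and $\int\rho=1$. Every tower will meet $[0,1)$, so $R_i\not\equiv0$.

Suppose that $\Psi$ is a trigonometric polynomial and that the top $2\deg\Psi$ levels of each tower miss the supports of $f$ and $g$. Then, however the construction continues,
\begin{equation}\label{norm}
\|g-\Psi(T)f\|^2=\theta\sum_i\int|\Phi_i-\Psi R_i|^2 .
\end{equation}
Similarly, if the top $k$ levels miss the support of $f$, then $(T^uf,f)=\int e(ux)\rho(x)\,dx$ for $|u|\le k$.

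\head{Inductive data} After stage $k$ we have an odd number $N_k$ which is at least the height of every tower. For each factor the density $\rho=\rho_l^k$ is everywhere positive, and
\begin{equation}\label{osc}
\sum_i\|\rho_i-\bar\rho_i\|_\infty\le\eps_{k+1}\min\rho ,
\end{equation}
where the bar denotes averaging over $N_k$-cells. Let $p_l^k(z)>0$ be the integral of $\rho_l^k$ over the cell $z$.

For each $l$ we also have a finite abelian group $G_l^k$, an odd map
$$H_l^k:\Z_{N_k}\to G_l^k,$$
and an even, strictly positive probability $\pi_l^k$ on $G_l^k$. The value $H_l^k(z)$ is the information that the $l$-th summand has not yet recorded. We start with $N_0=1$ and trivial groups.

We now describe stage $k$. Write $N=N_{k-1}$.

\head{The active factor} Write $G,H,\pi$ for its data after stage $k-1$. For each $z\in\Z_N$ divide $[0,1)$ into intervals $J_i(z)=J_i(-z)$ of lengths $\bar\rho_i(z)/\bar\rho(z)$. Let $\Xi=G\times[0,1)$, with measure $\pi\otimes{\rm Leb}$ and involution $(c,\zeta)\mapsto(-c,\zeta)$. Put
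$$\varphi_i(z,c,\zeta)=\frac{\1[c=H(z)]}{\pi(H(z))}\cdot\frac{\1[\zeta\in J_i(z)]}{|J_i(z)|}.$$
Let $0<\eta<\eps_k$ be small; it is fixed in the proof of Lemma 2. Apply Lemma 1 to all the $\varphi_i$, with $m=k!\,N$, a large $h\ge N$, and one sequence $\xi_a=(\chi_k(a),\zeta(a))$.

For large $A=A_k$ there is a realization for which every $w_i$ has the property of Lemma 1, every $w_i$ has mean at most $2$ on each $N$-cell, and
\begin{equation}\label{col}
1-\eps_k\le\frac{|\chi_k^{-1}(c)|}{A\,\pi(c)}\le1+\eps_k,\qquad c\in G .
\end{equation}
The last two conditions come from the law of large numbers. The {\it colouring} $\chi_k:\Z_A\to G$ is odd and onto. The sets $C_i=\{w_i>0\}$ are disjoint.

Take a large $q>1/\eta$. Approximating probabilities by fractions with a common denominator $Q$, we get sets $\Lambda_{i1},\dots,\Lambda_{iQ}$ as in Lemma 1 with
$$\|\tilde w_i-w_i\|_1<\eta,\qquad \tilde w_i:=\frac1Q\sum_jK_{\Lambda_{ij}} .$$
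Cut every tower into $Qq+1$ columns of equal width, and keep one column of each as a separate tower. From the others build $Q$ {\it main} towers. The $j$-th main tower contains $q$ columns of the $i$-th old tower, with bases at the heights $\Lambda_{ij}$. Here we translate $\Lambda_{1j},\dots,\Lambda_{Mj}$ so that the corresponding blocks of columns follow one another. The gaps are filled with spacers.

Let $P_{ij}(x)=\sum_{u\in\Lambda_{ij}}e(ux)$. A symbol $\Phi$ becomes $\sum_i\Phi_iP_{ij}$ on the $j$-th main tower and stays $\Phi_i$ on the kept columns. So the integrand of (\ref{norm}) for the new towers is given by the quadratic expression
$${\cal D}\Phi=\frac{\theta}{Qq+1}\Big(\sum_j\Big|\sum_i\Phi_iP_{ij}\Big|^2+\sum_i|\Phi_i|^2\Big).$$
The new density is ${\cal D}R$. It is positive because of the kept columns.

For every bounded measurable vector $\Phi$ we have
\begin{equation}\label{merge}
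\Big\|{\cal D}\Phi-\theta\sum_i|\Phi_i|^2w_i\Big\|_1\le C(M)\sqrt\eta\,\max_i\|\Phi_i\|_\infty^2 .
\end{equation}
Indeed, up to an error of order $1/q$, the diagonal terms give $\theta\sum|\Phi_i|^2\tilde w_i$. The term with $i\ne i'$ is at most $\theta|\Phi_i\Phi_{i'}|\sqrt{\tilde w_i\tilde w_{i'}}$. Since $\int_{C_i}\tilde w_{i'}<\eta$ and $\int_{\T\setminus C_i}\tilde w_i<\eta$, we have $\int\sqrt{\tilde w_i\tilde w_{i'}}\le2\sqrt\eta$.

\head{The passive factors} Cut each tower into $r+1$ equal columns. Keep one, and stack the others with bases at the heights $0,N,\dots,(r-1)N$. The density is multiplied by the positive function
$$W(x)=\frac{rF_r(Nx)+1}{r+1}.$$
Take $r$ so large that the integral of $W$ over $\{{\rm dist}(Nx,\Z)>\eps_k/A\}$ is less than $\eps_k$, and that $\eps_kr$ exceeds the heights of the main towers just built.

\head{End of the stage} On top of every tower of every factor put at least $k$ spacers, as many as Lemma 2 requires, and of total measure at least $1$. Then choose an odd $B=B_k>1/\eps_k$ so large that $N_k=NAB$ exceeds all heights and (\ref{osc}) holds.

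Let $\kappa_k(a,b)$ be $N$ times the integral of $W$ over the cell $(z,a,b)$. It does not depend on $z$. It is an even positive probability on $\Z_A\times\Z_B$, and
\begin{equation}\label{small}
\kappa_k\{a=0,\ |b|\le2\eps_kB\}\ge1-\eps_k .
\end{equation}
For passive $l$ put
$$G_l^k=G_l^{k-1}\times\Z_A\times\Z_B,\qquad H_l^k(z,a,b)=(H_l^{k-1}(z),a,b),\qquad\pi_l^k=\pi_l^{k-1}\otimes\kappa_k .$$
For active $l$ put
$$G_l^k=G_l^{k-1},\qquad H_l^k(z,a,b)=H_l^{k-1}(z)-\chi_k(a),$$
and let $\pi_l^k$ be any even positive probability with $\pi_l^k(0)\ge1-\eps_k$.

The total width of the towers tends to $0$, so in the limit we get infinite automorphisms $T_l$. The indicators of levels span a dense subspace of $L_2$. The spectral measure $\sigma_l$ of $f$ is the weak limit of $\rho_l^k$.

\head{Transition probabilities} Define a probability $\Pi_l^k(a,b\,|\,z)$ as follows. For passive $l$ it is $\kappa_k(a,b)$. For active $l$ it is the uniform distribution on $\chi_k^{-1}(H_l^{k-1}(z))\times\Z_{B_k}$.

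\stat{Lemma 2}{The parameters can be chosen so that $f$ is a cyclic vector of each $T_l$, and for all $l$, $k$ and $z\in\Z_{N_{k-1}}$
\begin{equation}\label{step}
\sum_{a,b}\big|p_l^k(z,a,b)-p_l^{k-1}(z)\,\Pi_l^k(a,b\,|\,z)\big|\le4\eps_k\,p_l^{k-1}(z).
\end{equation}}

Proof. For passive $l$, (\ref{step}) follows at once from (\ref{osc}). For active $l$, compare on the cell $z$ the functions
$${\cal D}R,\qquad\sum_i\rho_iw_i,\qquad\sum_i\bar\rho_iw_i=\bar\rho\,\frac{\1[\chi_k(a)=H(z)]}{\pi(H(z))},\qquad\bar\rho\,\frac{A\,\1[\chi_k(a)=H(z)]}{|\chi_k^{-1}(H(z))|}.$$
The successive $L_1$-distances are at most $\eps_k$, $2\eps_k$ and $\eps_k$ times $p_l^{k-1}(z)$. The first bound is (\ref{merge}) with small $\eta$, the second follows from (\ref{osc}), and the third is (\ref{col}). This proves (\ref{step}).

Now fix an old base $E_i$ of the active factor. Its symbol is the coordinate vector $\delta_i$. For $\gamma>0$ put
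$$\psi=\1_{C_i}\,\overline{R_i}\big/(|R_i|^2+\gamma),\qquad\Phi=\delta_i-\psi R .$$
The sets $C_{i'}$ are disjoint, so
$$\int\sum_{i'}|\Phi_{i'}|^2w_{i'}\le\sup\varphi_i\cdot\int\Big(\frac{\gamma}{|R_i|^2+\gamma}\Big)^2 .$$
The right side does not depend on $\eta$ or $A$, and it tends to $0$ with $\gamma$. Let $\Psi$ be a Fej\'er mean of $\psi$ with $\|\Psi-\psi\|_2<\eta$. Then $|\Psi|\le\gamma^{-1/2}$. By (\ref{merge}), $\int{\cal D}(\delta_i-\Psi R)$ is as small as we wish if first $\gamma$ and then $\eta$ are small.

With $2\deg\Psi$ spacers on top, (\ref{norm}) therefore lets us arrange
$$\|\1_{E_i}-\Psi(T)f\|\le\eps_k/(MN).$$
There are at most $MN$ levels at stage $k-1$. So the indicator of any union of them is within $\eps_k$ of the cyclic space of $f$. Every earlier level is such a union, and each factor is active infinitely often. Hence $f$ is cyclic. The lemma is proved.

\stat{Lemma 3}{For every $k$ the map
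$$(z_1,\dots,z_n)\mapsto\big(z_1+\dots+z_n,\ H_1^k(z_1),\dots,H_n^k(z_n)\big)$$
is a bijection of $\Z_{N_k}^n$ onto $\Z_{N_k}\times G_1^k\times\dots\times G_n^k$.}

Proof. We use induction on $k$. At stage $k$ both cardinalities are multiplied by $(AB)^n$, so it suffices to prove injectivity. Suppose we know the image of the cells $(z_l,a_l,b_l)$. For passive $l$ this gives $a_l$, $b_l$ and $H_l^{k-1}(z_l)$. The sum taken modulo $AB$ then gives the two digits of the active factor. Hence we know $\sum z_l$ modulo $N$. Adding $\chi_k(a_l)$, we also find $H_l^{k-1}(z_l)$ for active $l$. By induction all $z_l$ are determined.

\section{Simple Lebesgue spectrum of the product}

In this section the constants in $O(\cdot)$ depend only on $n$.

For $z\in\Z_{N_k}$ run the Markov chain of nested cells which starts at $z$ and has transition probabilities $\Pi_l^m$, $m>k$. Let $\tau_{l,z}$ be the law of its limit point
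$$X_l=\frac z{N_k}+\sum_{m>k}\frac{B_ma_{l,m}+b_{l,m}}{N_m}.$$
Iterate (\ref{step}). The masses $p_l^m$ of the cells inside $z$ differ from $p_l^k(z)$ times the probabilities of this chain by at most
$$\Big(\prod_{j>k}(1+4\eps_j)-1\Big)p_l^k(z)$$
in total. Take weak limits, along a subsequence of $m$, of the restrictions of $\rho_l^m$ to the $N_k$-cells. We obtain positive measures $\sigma_{l,z}$, supported on the closed cells, with
\begin{equation}\label{dec}
\sigma_l=\sum_{z\in\Z_{N_k}}\sigma_{l,z},\qquad\|\sigma_{l,z}-p_l^k(z)\tau_{l,z}\|=O(\eps_k)\,p_l^k(z).
\end{equation}

\stat{Lemma 4}{For each $k$ there is a partition of $\T$ into sets $\Delta({\bf z})$ of positive length, indexed by ${\bf z}=(z_1,\dots,z_n)\in\Z_{N_k}^n$, such that for every ${\bf z}$
$$\|\tau_{1,z_1}*\dots*\tau_{n,z_n}-\lambda_{\bf z}\|=O(\eps_k).$$
Here $\lambda_{\bf z}$ is the normalized Lebesgue measure on $\Delta({\bf z})$.}

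Proof. {\it The partition.} For $m>k$ put $l=l(m)$ and $m^*=\max(k,m-n)$. The factor $l$ is passive at the stages $m^*<j<m$. Hence
\begin{equation}\label{prod}
G_l^{m-1}=G_l^{m^*}\times\prod_{m^*<j<m}(\Z_{A_j}\times\Z_{B_j}),\qquad
\pi_l^{m-1}=\pi_l^{m^*}\otimes\bigotimes_{m^*<j<m}\kappa_j .
\end{equation}
Let $\chi_m^*$ be the component of $\chi_m$ in $G_l^{m^*}$. Put
$$y_m=H_l^k(z_l)\ \ \hbox{for}\ m\le k+n,\qquad y_m=0\ \ \hbox{for}\ m>k+n,$$
and $Z_m=\{a\in\Z_{A_m}:\chi_m^*(a)=y_m\}$.

Let $\Delta({\bf z})$ consist of the points of the $N_k$-cell $z_1+\dots+z_n$ whose digit $a$ of stage $m$ lies in $Z_m$ for $m=k+1,\dots,k+n$. Each factor is active at exactly one of these stages. By Lemma 3 the sets $\Delta({\bf z})$ form a partition. They have positive length because the colourings are onto.

{\it The digits of the sum.} Run the $n$ chains independently. Let $a_m$ be the digit $a_{l(m),m}$ of the active factor. Let $b_m$ be the residue of $\sum_lb_{l,m}$ modulo $B_m$, with $|b_m|<B_m/2$. Put
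$$t=\frac{z_1+\dots+z_n}{N_k}+\sum_{m>k}\frac{B_ma_m+b_m}{N_m}.$$
The active digit $b_{l(m),m}$ is uniform. By (\ref{small}), with probability $1-O(\eps_m)$ all passive digits $a_{l,m}$ vanish and $\sum_lb_{l,m}=b_m$. So $X_1+\dots+X_n=t$ with probability $1-O(\eps_k)$. It remains to find the law of $t$.

The maps $H$ never involve the active digits $b_{l(m),m}$. These digits are therefore independent of one another and of all other digits. Consequently the $b_m$ are independent, uniform, and independent of the sequence $(a_m)$.

Along the chain, $H_l$ becomes $0$ at each active stage of $l$. So for $l=l(m)$ the value of $H_l^{m-1}$ is
$$\big(y_m,\ (a_{l,j},b_{l,j})_{m^*<j<m}\big),$$
and $a_m$ is chosen uniformly among the digits of this colour. The passive pairs $(a_{l,j},b_{l,j})$ are independent with laws $\kappa_j$, and each of them enters exactly one such colour. Hence the $a_m$ are independent. By (\ref{prod}), for $a\in Z_m$,
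$${\bf P}(a_m=a)=\frac{\pi_l^{m-1}(c)}{\pi_l^{m^*}(y_m)\,|\chi_m^{-1}(c)|},\qquad c=\chi_m(a).$$
By (\ref{col}) this is constant on $Z_m$ up to a factor $1+O(\eps_m)$. So the law of $a_m$ is within $O(\eps_m)$ of the uniform law on $Z_m$.

For $m>k+n$ we have
$$|Z_m|/A_m\ge(1-\eps_m)\,\pi_l^{m-n}(0)\ge1-\eps_m-\eps_{m-n},$$
so this law is within $O(\eps_{m-n})$ of the uniform law on $\Z_{A_m}$. Summing the errors over $m$, we see that the law of $t$ is within $O(\eps_k)$ of $\lambda_{\bf z}$. The lemma is proved.

\head{The spectrum} By Lemma 2, the operator $T_1\otimes\dots\otimes T_n$ is isomorphic to multiplication by $e(S)$ in $L_2(\T^n,\sigma)$, where
$$\sigma=\sigma_1\otimes\dots\otimes\sigma_n,\qquad S(x_1,\dots,x_n)=x_1+\dots+x_n .$$
Put $\sigma_{\bf z}=\bigotimes_l\sigma_{l,z_l}$ and $p({\bf z})=\prod_lp_l^k(z_l)>0$. By (\ref{dec}) and Lemma 4,
\begin{equation}\label{main}
\sigma=\sum_{\bf z}\sigma_{\bf z},\qquad\|S_*\sigma_{\bf z}-p({\bf z})\lambda_{\bf z}\|=O(\eps_k)\,p({\bf z}).
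\end{equation}
Letting $k\to\infty$, we draw three conclusions.

First, $S_*\sigma$ is within $O(\eps_k)$ of an absolutely continuous measure. So it is absolutely continuous.

Second, if $S_*\sigma(E)=0$, then $\lambda_{\bf z}(E)=O(\eps_k)$ for every ${\bf z}$. The sets $\Delta({\bf z})$ partition the circle, so $E$ has length $0$. Thus $S_*\sigma$ is equivalent to Lebesgue measure.

Third, let $g$ be continuous on $\T^n$, and put $g_k(t)=g({\bf z}/N_k)$ for $t\in\Delta({\bf z})$. The measure $\sigma_{\bf z}$ lives on the cube of side $1/N_k$ centred at ${\bf z}/N_k$. It gives mass $O(\eps_k)p({\bf z})$ to $\{S\notin\Delta({\bf z})\}$. So $g_k\circ S\to g$ in $L_2(\sigma)$.

Therefore composition with $S$ maps $L_2(\T,S_*\sigma)$ onto $L_2(\T^n,\sigma)$. The product $T_1\otimes\dots\otimes T_n$ has simple Lebesgue spectrum.

\section{Proofs of Theorems 1 and 2}

\head{Ergodicity of the factors} Let $E$ be invariant under $T_l$, and let $l$ be active at stage $k$. The set $E$ has the same measure on all levels of one tower. Each main tower contains exactly $q$ pieces of each old level. So the densities of $E$ in any two levels of stage $k-1$ differ by at most $1/(Qq+1)<\eps_k$. Letting $k\to\infty$, we see that $E$ has the same density in all levels of all stages. Hence $E$ is trivial.

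\head{Ergodicity of all powers of the product} Put ${\bf T}=T_1\times\dots\times T_n$, denote the product measure by $\mu$, and let $E$ be invariant under ${\bf T}^m$. Fix $l$. Let $U$ act as $T_l$ on the $l$-th coordinate and trivially on the others.

Take $k\ge m$ with $l(k)=l$. Let $D=D_1\times\dots\times D_n$ be a product of levels of stage $k-1$, with $D_l$ in the $i$-th tower. The set $\Lambda_{ij}$ is equidistributed modulo $k!\,N$. So it has a permutation $u\mapsto u'$ with $u'+1\equiv u \pmod{k!\,N}$.

Consider the part of $D$ whose $l$-th coordinate lies in the column placed at height $u$ of the $j$-th main tower. Apply ${\bf T}^{u'+1-u}$ to it. This map preserves $E$. It sends the $l$-th coordinate into $T_lD_l$, and different parts have disjoint images. The exponent is a multiple of $N$ of absolute value at most $\eps_kr$. So each passive coordinate returns to its own level, except on a fraction $O(\eps_k)$ of $D$. Therefore
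$$|\mu(E\cap D)-\mu(E\cap UD)|=O(\eps_k)\,\mu(D).$$

A product $D$ of levels of a fixed earlier stage is a disjoint union of such sets. Letting $k\to\infty$ gives $\mu(E\cap D)=\mu(U^{-1}E\cap D)$ for all these $D$, so $UE=E$. This holds for every $l$, and the factors are ergodic. Hence $E$ is trivial.

\head{Rigidity} If $l$ is passive at stage $k$, then $T_l^{N_{k-1}}$ maps each level of stage $k-1$ into itself, except for a fraction $2/(r+1)$. So along the stages with a given active factor, the powers $T_l^{N_{k-1}}$ of all the other factors tend to $I$. Every proper subproduct is thus rigid, and its spectrum is singular by the Riemann--Lebesgue lemma. It is ergodic and has simple spectrum, since otherwise the whole product would fail to have the same property. Theorem 1 is proved.

The automorphism ${\bf T}^m=T_1^m\times\dots\times T_n^m$ is ergodic, and it has homogeneous Lebesgue spectrum of multiplicity $m$. Theorem 2 is proved.

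\head{Remark} Simply sharing out the digits between two Hajian--Kakutani constructions cannot give finite multiplicity. Suppose that an ergodic $T_1$ has infinitely many $L_\infty$-eigenvalues and that $T_1\otimes T_2$ has absolutely continuous spectrum. Split the operator $T_2$ into infinitely many nonzero summands $V_j$. The spectral type of each $T_1\otimes V_j$ is invariant under a dense group of rotations, so it is Lebesgue. Hence the multiplicity is infinite.

\section{Proof of Theorem 3}

We modify the stages after the first so that the total measure stays finite. The long gaps between columns will be filled with further columns. The price is a loss of control on the cell $z=0$, which will carry the constants. The groups $G$, the maps $H$ and the probabilities $\pi$, $\Pi$ are defined as before.

At the beginning of stage $k$ choose $d_k\ge1$ so large that, outside the zero $N_{k-1}$-cell,
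$$\beta(x):=|\cos\pi x|^{d_k}\le\eps_k\min\big(1,\ \min_{l,z}p_l^{k-1}(z)\big).$$
We drop the demand that the top spacers have measure at least $1$. Their number does not depend on $q$ and $r$, while the total width of the new towers tends to $0$ as $q,r\to\infty$. Take $q,r$ so large that the top spacers, together with $d_k+1$ further levels on each tower, would have measure less than $\eps_k$. Take $B_k$ so large that, in addition, $\kappa_k(0,0)\le\eps_k$ and each factor has at most $\eps_{k+1}N_k$ levels.

The filling, and the definition of $p_l^k$, depend on the role of the factor at stage $k+1$. Below, $h_i$ and $\rho_i$ refer to the towers of stage $k$, $N=N_k$, and $t_0,t_1,\dots$ are independent binomial variables with parameters $(d_k,1/2)$.

\head{A factor passive at stage $k+1$} Let $h_i'$ be the odd number among $h_i+d_k$ and $h_i+d_k+1$. Take $B_k$ divisible by all $h_i'$. Consider the random set
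$$\Sigma_i=\{uh_i'+t_u:\ 0\le u<N/h_i'\}.$$
Divide the $i$-th tower into slices according to the probabilities of the values of $\Sigma_i$. Cut each slice into $N/h_i'$ columns and stack them at the heights $\Sigma_i$, forming a tower of height $N$. Then cut all towers to a common width. The density becomes
$$\rho^*(x)=\sum_i\rho_i(x)\,\big(1-\beta(x)^2+\beta(x)^2F_{N/h_i'}(h_i'x)\big)>0 .$$
Put $p_l^k(z)=\rho^*(z/N)/N$. Now perform the passive step of Section 3, which needs no spacers. For large $r$, on each cell $z$ the density $\rho^*W$ is within $\eps_{k+1}p_l^k(z)$ of $\rho^*(z/N)W$ in $L_1$.

At the points $z/N$, the function $F_{N/h_i'}(h_i'x)$ equals $N/h_i'$ on the multiples of $1/h_i'$ and vanishes elsewhere. Also $\frac1{h_i'}\sum_{u=0}^{h_i'-1}\rho_i(u/h_i')=\int\rho_i$. With (\ref{osc}) and the choice of $d_k$ this gives, for every nonzero $N_{k-1}$-cell $z$,
\begin{equation}\label{fill}
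\sum_{a,b}\Big|p_l^k(z,a,b)-\int_{(z,a,b)}\rho_l^k\Big|=O(\eps_k)\Big(p_l^{k-1}(z)+\int_z\rho_l^k\Big).
\end{equation}

\head{The factor active at stage $k+1$} Let $\Sigma_i$ be the random set of $q_0$ points which starts at $0$ and has gaps $h_i+t_0,\ h_i+t_1,\dots$. Put $\Theta_i(x)=\E\,e((h_i+t_0)x)$, so that $|\Theta_i|=\beta$. As $q_0\to\infty$,
$$\E K_{\Sigma_i}\to g_i:=\frac{1-|\Theta_i|^2}{|1-\Theta_i|^2}$$
uniformly away from $0$. The function $g_i$ extends to a continuous positive even function on $\T$, and $|g_i-1|\le3\eps_k$ outside the zero $N_{k-1}$-cell.

Replace $\rho_i$ by $\rho_ig_i$ in condition (\ref{osc}), in the definition of $p_l^k$, and in the definition of the intervals $J_i(z)$. Then (\ref{fill}) holds again.

Take a large $q_0$ and apply Lemma 1 to $\varphi_i$ with $h=q_0(h_i+d_k)$. In the active step use, in place of the resulting set $\Lambda$, its sum with an independent $\Sigma_i$. This sum has gaps at least $h_i$. It allots at most $(1+\eta)(h_i+d_k)$ levels per column, up to an end effect that vanishes as $q\to\infty$. Since $K_{\Sigma_i+\Lambda}=K_{\Sigma_i}K_\Lambda$, the new $\tilde w_i$ is as close as we wish to $g_iw_i$ in $L_1$ outside the zero $N$-cell. So (\ref{merge}) holds outside that cell, with $g_iw_i$ in place of $w_i$ and an arbitrarily small factor in place of $C(M)\sqrt\eta$.

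\head{Finite measure and cyclicity} At stage $k+1$ the total measure is increased by $O(\eps_k)$ and multiplied by $1+O(\eps_k)$. So it stays finite. Ergodicity of the factors and rigidity of the proper subproducts are proved as in Section 5.

To prove cyclicity, repeat the argument of Lemma 2 with $\psi$ set equal to $0$ on the $\eta$-neighbourhood of the zero $N$-cell. The Fej\'er mean can then be chosen with $|\Psi|\le1$ on that cell. The integral of ${\cal D}(\delta_i-\Psi R)$ outside the cell is as small as we wish. Over the cell it is at most $4$, and there $|1-e(x)|\le\pi/N$. So, with two more top spacers, we can arrange
$$\|(I-T)(\1_{E_i}-\Psi(T)f)\|\le7/N .$$
There are at most $\eps_{k+1}N$ levels. Hence the cyclic space of $f$ contains $(I-T)g$ for every level indicator $g$, and by ergodicity it contains $L_2^0$. Thus $T_l$ has simple spectrum on $L_2^0$, with spectral measure $\sigma_l^0=\sigma_l|_{\T\setminus\{0\}}$.

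\head{The spectrum} By the proof of Lemma 2 and (\ref{fill}), estimate (\ref{step}) holds for $z\ne0$ with a larger constant. A nonzero cell contains only nonzero cells. So (\ref{dec}) holds for $z\ne0$, and the estimate in (\ref{main}) holds whenever all $z_l\ne0$. The sum of the corresponding $\sigma_{\bf z}$ tends in norm to $\sigma_1^0\otimes\dots\otimes\sigma_n^0$.

It remains to check that the other sets $\Delta({\bf z})$ have total length $O(\eps_k)$. Choose $t$ uniformly, and define ${\bf z}$ by $t\in\Delta({\bf z})$. The $N_k$-cell of $t$ is uniform and independent of the values $H_l^k(z_l)$. By (\ref{col}), the law of $H_l^k(z_l)$ is at most $2\pi_l^k$. If $l$ is passive at stage $k$, the event $z_l=0$ therefore has probability at most $2\kappa_k(0,0)\le2\eps_k$. If $l$ is active, the last two digits of $z_l$ are uniform, so this probability is at most $1/B_k<\eps_k$.

The three conclusions at the end of Section 4 now apply to $\sigma_1^0\otimes\dots\otimes\sigma_n^0$. So the product has simple Lebesgue spectrum on $L_2^0\otimes\dots\otimes L_2^0$. The orthogonal complement is spanned by functions of $n-1$ coordinates, and its spectrum is singular by rigidity.

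Finally, if $\sigma_l^0$ had an atom, the convolution of the other $n-1$ measures would be absolutely continuous, contrary to rigidity. So each $T_l$ is weakly mixing. Normalizing the measures completes the proof of Theorem 3.

\section{Questions}

1. Our factors play different roles, and the proof does not cover tensor powers of a single automorphism. Can $T\otimes T$ have Lebesgue spectrum of multiplicity two?

\vspace{2mm}\noindent
2. Can the factors in Theorem 1 be of rank one? Can all of them be mixing?

\end{document}
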